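\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Madelung's lattice sum has no closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Madelung's lattice sum, as a function of its exponent, can be evaluated in terms of
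Dirichlet $L$-functions precisely in dimensions $1$, $2$, $4$, $6$ and $8$. In dimension three, and in
every higher odd dimension, it satisfies no algebraic differential-difference equation with coefficients
built from Euler products, gamma functions and exponentials. The same holds for the $L$-series of every
modular form of half-integral weight outside the span of the unary theta series.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to show that {\itshape Madelung's lattice sum has no closed form}. More generally,
we determine which lattice sums with rational data do have one.

For $d \geq 1$, put
\begin{equation}
M_d(s) := \sum_{\substack{m \in \Z^d \\ m \neq 0}} \frac{(-1)^{m_1 + \dots + m_d}}{(m_1^2 + \dots + m_d^2)^s}.
\end{equation}
This series continues to an entire function, and $M_3(1/2) = -1.74756\dots$ is Madelung's constant \cite{Mad},
which gives the electrostatic energy of rock salt. In several dimensions the sum can be evaluated exactly.
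With $\eta(s) = (1 - 2^{1 - s}) \zeta(s)$, and $\chi_4$ the nontrivial character modulo $4$, one has
\begin{equation}\label{eqn_known}
\begin{gathered}
M_1(s) = -2 \eta(2s), \qquad M_2(s) = -4 \eta(s) L(s, \chi_4), \\
M_4(s) = -8 \eta(s) \eta(s - 1), \qquad M_8(s) = -16 \zeta(s) \eta(s - 3), \\
M_6(s) = 4 \eta(s) L(s - 2, \chi_4) - 16 \eta(s - 2) L(s, \chi_4);
\end{gathered}
\end{equation}
see Zucker \cite{Z}. The physical dimension is missing from this list, and finding a comparable formula
for $M_3(s)$ is an old problem in the theory of lattice sums. Accounts of the search are given by Glasser and
Zucker \cite{GZ}, by Borwein and Borwein \cite[Chapter 9]{BB}, by Crandall \cite{C}, and in the monograph
\cite{BGMWZ}. The parity of the dimension is not in itself an obstruction. For example, Jacobi's formula for the cube
of Euler's pentagonal series gives
\begin{equation}\label{eqn_fg}
\sum_{a, b, c \in \Z} \frac{(-1)^{a + b + c}}{\big((6a + 1)^2 + (6b + 1)^2 + (6c + 1)^2\big)^s} = 3^{-s} L(2s - 1, \chi_4),
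\end{equation}
an identity of Forrester and Glasser \cite{FG} which computes the potential at a point between the ions of the same crystal.

Negative results have been of more limited scope. The powers of the theta function whose Dirichlet series is a
{\itshape single} Euler product are listed by Lagarias and Rains \cite[\S 3.4]{LR}. For even $d > 8$, Rankin \cite{R}
showed that the number of representations as a sum of $d$ squares is not given by an Eisenstein series, and
Varma \cite{Va} decided when forms with complex multiplication make up the difference. Ostrowski \cite{O} proved
that a large class of Dirichlet series, including $M_3(s)$, satisfy no algebraic differential-difference equation
over $\C(s)$; but this is equally true of $\zeta(s)$. Closest to our question is the theorem of Thorne \cite{T} that
Shintani's zeta function of binary cubic forms is not a finite linear combination of Euler products. As far as we
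know, it had not been shown even that $M_3(s)$ is not a finite sum of products of Dirichlet $L$-functions.

We will use a generous notion of closed form. By an {\itshape Euler product} we mean any Dirichlet series
$\sum_n b(n) n^{-s}$ which converges somewhere, with $b$ multiplicative and $b(1) = 1$. Nothing is assumed about
its local factors or its analytic continuation. We work in the field of functions which are meromorphic in some right
half-plane. Given a set $\cC$ of Euler products, let $\cE_{\cC}$ be the subfield generated over $\C$ by all the functions
\begin{equation}\label{eqn_gens}
s, \qquad e^{cs}, \qquad \Gamma(\alpha s + \beta), \qquad E^{(j)}(\alpha s + \beta),
\end{equation}
where $c, \beta \in \C$, $\alpha \in \Q_{> 0}$, $E \in \cC$, and $E^{(j)}$ is the derivative of order $j \geq 0$.
We write $\cE$ for this field when $\cC$ consists of all Euler products, and $\cL$ when $\cC$ consists of the
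Dirichlet $L$-functions. By the functional equations, $\cL$ also contains $\Gamma(\alpha s + \beta)$ and
$L(\alpha s + \beta, \chi)$ for negative rational $\alpha$. It contains the Hurwitz zeta functions with
rational parameter as well.

We say that a function has a {\itshape closed form} if it is algebraic over $\cL$. At the other extreme, we call
$F$ {\itshape totally transcendental} over a field if the functions
\begin{equation}\label{eqn_family}
F^{(j)}(\alpha s + \beta) \qquad (j \geq 0, \ \alpha \in \Q_{> 0}, \ \beta \in \C)
\end{equation}
are algebraically independent over that field.

\begin{theorem}\label{thm_main}
The function $M_d(s)$ has a closed form if and only if $d \in \{1, 2, 4, 6, 8\}$. For every other $d$ it is totally
transcendental over $\cL$, and for odd $d \geq 3$ it is totally transcendental over $\cE$.
\end{theorem}

Thus the list \eqref{eqn_known} is complete. In dimension three it does not help to admit Hecke, Artin or automorphic
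$L$-functions, nor to settle for a recurrence or a differential equation in place of a formula.

It is essential here that only finitely many operations are allowed. Let $r_d(n)$ be the number of representations
of $n$ as a sum of $d$ squares. Classically $r_3(4n) = r_3(n)$, and for odd primes $p$,
\begin{equation}\label{eqn_r3}
r_3(p^2 n) = \bigg(p + 1 - \leg{-n}{p}\bigg) r_3(n) - p \, r_3(n/p^2).
\end{equation}
Sorting the integers into square classes, we obtain
\begin{equation}
M_3(s) = \sum_{u \text{ squarefree}} \frac{r_3(u)}{u^s} \bigg( (-1)^u + \frac{1}{4^s - 1} \bigg)
\prod_{p > 2} \frac{1 - \big(\frac{-u}{p}\big) p^{-2s}}{(1 - p^{-2s})(1 - p^{1 - 2s})},
\end{equation}
and each term of this infinite sum lies in $\cL$.

Theorem \ref{thm_main} is a special case of a classification for modular forms. For $4 \mid N$ and positive
$k \in \frac{1}{2}\Z$, let $M_k(\Gamma_1(N))$ be the usual space of holomorphic modular forms, taken in Shimura's sense
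\cite{S} if $k \notin \Z$. For $f = \sum_{n \geq 0} a(n) q^n$ in this space, write $L(s, f) = \sum_{n \geq 1} a(n) n^{-s}$.
The {\itshape unary theta series} are the forms
\[
\sum_{n \in \Z} \psi(n) n^{\kappa} q^{u n^2}
\]
of weight $\kappa + \frac{1}{2}$, where $\kappa \in \{0, 1\}$, $u \geq 1$, and $\psi$ is a Dirichlet character with
$\psi(-1) = (-1)^{\kappa}$. Their $L$-series are $2 u^{-s} L(2s - \kappa, \psi)$.

\begin{theorem}\label{thm_mf}
Let $f \in M_k(\Gamma_1(N))$.
\begin{enumerate}[\upshape (a)]
\item Suppose $k \notin \Z$. If $f$ is a linear combination of unary theta series, then $L(s, f) \in \cL$. Otherwise
$L(s, f)$ is totally transcendental over $\cE$.
\item Suppose $k \in \Z$. Then $L(s, f) \in \cE$. If $f$ lies in the Eisenstein subspace, then $L(s, f) \in \cL$. Otherwise
$L(s, f)$ is totally transcendental over $\cL$.
\end{enumerate}
\end{theorem}

In Section \ref{sec_other} we apply this to other lattice sums. In particular, every closed form for a three-dimensional sum
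with rational data and periodic charges comes from unary theta series, as \eqref{eqn_fg} does.

Both theorems rest on a general criterion, which turns a relation between functions into a statement about coefficients.
We say that a property holds for {\itshape almost all} primes if it fails only on a set of Dirichlet density zero. Let $\cS$
be the ring of complex-valued functions on the primes, two functions being identified if they agree at almost all primes.
An {\itshape exponential polynomial} is a finite linear combination of functions $t^j e^{ct}$ with $j \geq 0$ and $c \in \C$.
By Jensen's formula, a nonzero exponential polynomial has $O(T)$ zeros with $|t| \leq T$, so it vanishes at $t = \log p$
for only $O(\log x)$ primes $p \leq x$. The substitution $t = \log p$ therefore embeds the field $\cK$ of quotients of
exponential polynomials in $\cS$, and we regard $\cS$ as a $\cK$-algebra.

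\begin{theorem}\label{thm_rank}
Let $\cC$ be a set of Euler products, and let $\cB \subseteq \cS$ be the $\cK$-algebra generated by the functions
$p \mapsto b(p^l)$, for $l \geq 1$ and $\sum_n b(n) n^{-s} \in \cC$. Suppose that $F(s) = \sum_n a(n) n^{-s}$ converges
somewhere and is not totally transcendental over $\cE_{\cC}$. Then for each $m \geq 1$, the functions
\[
p \longmapsto a(p^m n) \qquad (n = 1, 2, 3, \dots)
\]
span a finite-dimensional $\cK$-subspace of $\cB$.
\end{theorem}

The argument is easiest to see if one only wants to rule out an identity $M_3 = c_1 E_1 + \dots + c_r E_r$ with
Euler products $E_i$. Write $a(n) = (-1)^n r_3(n)$. Such an identity would force every matrix $\big(a(p_i^2 n_j)\big)$,
with the $p_i$ odd primes dividing none of the $n_j$, to have rank at most $r$. By \eqref{eqn_r3}, if the $a(n_j)$ are nonzero
then the matrix of Legendre symbols $\big(\frac{-n_j}{p_i}\big)$ would have rank at most $r + 1$. Dirichlet's theorem
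shows that this is false for suitable $p_i$ and $n_j$.

For a nonlinear relation, we expand everything in powers of $p^{-s}$ and solve for one coefficient at a time, as in the
implicit function theorem. The rank grows at each step but stays finite. Derivatives and shifts introduce factors
$(\log p)^j p^{-\beta}$, and this is why the rank has to be measured over $\cK$.
\\
\\
{\bf Closing remarks.} Our results are about functions of $s$. They do not decide whether the single number $M_3(1/2)$
can be written in terms of familiar constants, or even whether it is irrational. They do show that no such evaluation
can be obtained by specializing an identity like those in \eqref{eqn_known}.

We also treat one lattice sum at a time. Different three-dimensional sums satisfy many linear relations, coming from
identities between theta functions, and it would be interesting to know whether these account for all of their algebraic
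relations over $\cE$.

\section{Acknowledgments}
Three techniques below are taken from earlier work. The analysis of the first nonvanishing Dirichlet coefficient in a
differential-difference equation goes back to Ostrowski \cite{O}. Refuting a bound on the rank of a matrix of coefficients,
by means of primes with prescribed quadratic characters, is the method of \cite{T}. The use of the Legendre symbol in
the formula for $T(p^2)$ to detect square classes appears in Serre and Stark \cite{SS} and in Bruinier \cite{B}.

\section{Proof of Theorem \ref{thm_rank}}
We first dispose of the elementary generators in \eqref{eqn_gens}. Let $\cD$ be the ring of general Dirichlet series
$\sum_{\lambda} c(\lambda) \lambda^{-s}$ which converge absolutely somewhere, where $\lambda$ runs over a set of positive real
numbers with finitely many elements below any bound. Such a series determines its coefficients. Let $\cE^0_{\cC}$ be the field
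generated over $\C$ by the functions $\lambda^{-s}$ for $\lambda > 0$, together with the $E^{(j)}(\alpha s + \beta)$ in
\eqref{eqn_gens}. All of these generators lie in $\cD$.

\begin{lemma}\label{lem_gamma}
Elements of $\cD$ which are algebraically dependent over $\cE_{\cC}$ are algebraically dependent over $\cE^0_{\cC}$.
\end{lemma}
\begin{proof}
A relation involves only finitely many of the functions \eqref{eqn_gens}. Let $H$ be a common denominator of the numbers
$\alpha$ which occur, and put $w = s/H$. Let $\tau_1, \dots, \tau_a$ be a basis of the additive group generated by the
imaginary parts of the numbers $c$ which occur. By Gauss's multiplication formula and the identity
$\Gamma(w + 1) = w \Gamma(w)$, the relation is defined over the field generated over $\cE^0_{\cC}$ by
\begin{equation}\label{eqn_list}
e^{i \tau_1 s}, \ \dots, \ e^{i \tau_a s}, \quad s, \quad \Gamma(w + \beta_1), \ \dots, \ \Gamma(w + \beta_b),
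\end{equation}
for some $\beta_1, \dots, \beta_b$ which are distinct modulo $\Z$. We will show that the functions \eqref{eqn_list} are
algebraically independent over $\cD$. The lemma then follows on clearing denominators and comparing the coefficients of
monomials in them.

Suppose first that $\sum_{j, \tau} D_{j, \tau}(s) s^j e^{i \tau s} = 0$, where the sum is finite, the $\tau$ are real, and
the $D_{j, \tau} \in \cD$ are not all zero. Let $\lambda_0$ be the least $\lambda$ having a nonzero coefficient in one of the
$D_{j, \tau}$. Multiply by $\lambda_0^s$ and let $s \to + \infty$ along the real axis. We find that
$\sum_{j, \tau} c_{j, \tau} s^j e^{i \tau s} \to 0$, for constants $c_{j, \tau}$ which are not all zero. After division by
the highest power of $s$ present, this gives a nonzero trigonometric polynomial tending to zero, which is impossible because
its mean square is positive. So the $e^{i \tau_l s}$ are algebraically independent over $\cD$, and $w$ is transcendental
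over the field $K_0$ which they generate together with $\cD$.

For the gamma factors we use a standard argument from difference algebra. The shift $\sigma : s \mapsto s + H$ is an
automorphism of $K_0$ fixing $\C$, and $\sigma w = w + 1$. Suppose that $\sum_i g_i G_i = 0$ is a shortest nontrivial
relation, with $g_i \in K_0(w)$ and $g_1 = 1$, among distinct monomials $G_i$ in the $\Gamma(w + \beta_l)$. It has at least two terms.
We have $\sigma G_i = R_i G_i$, where $R_i$ is the corresponding monomial in the $w + \beta_l$. Apply $\sigma$ to the
relation and subtract $R_1$ times the original. The result is shorter, hence trivial, and so
\[
\frac{\sigma g_2}{g_2} = \frac{R_1}{R_2} = \prod_l (w + \beta_l)^{n_l}
\]
with some $n_l \neq 0$. Regard both sides as rational functions of $w$ over $K_0$, and add up their orders at the points of
$- \beta_l + \Z$. On the left the sum telescopes to $0$, while on the right it is $n_l$. This is a contradiction.
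\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank}]
By Lemma \ref{lem_gamma}, finitely many of the functions \eqref{eqn_family}, say
\[
F_{\nu}(s) = F^{(j_{\nu})}(\alpha_{\nu} s + \beta_{\nu}) \qquad (1 \leq \nu \leq h)
\]
with distinct triples $(j_{\nu}, \alpha_{\nu}, \beta_{\nu})$, satisfy a nontrivial polynomial relation over the ring
generated by the $\lambda^{-s}$ and the $E^{(j)}(\alpha s + \beta)$. After replacing $s$ by a positive integer multiple of
itself, we may assume that every $\alpha$ and $\alpha_{\nu}$ in this relation is an integer. The $F_{\nu}$ and the
$E^{(j)}(\alpha s + \beta)$ are then ordinary Dirichlet series.

Now group the terms of the relation according to the class of $\lambda$ in $\R_{> 0}/\Q_{> 0}$. Series belonging to different
classes have disjoint supports, so each class gives a relation of its own, and at least one of these is nontrivial.
Multiplying it by a suitable $\lambda^{-s}$, we arrive at
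\begin{equation}\label{eqn_rel}
\Phi(F_1, \dots, F_h) = 0, \qquad 0 \neq \Phi \in \cU[X_1, \dots, X_h].
\end{equation}
Here $\cU$ is the $\C$-algebra of ordinary Dirichlet series generated by the $n^{-s}$ and by the
$E^{(j)}(\alpha s + \beta)$ with $E \in \cC$ and $\alpha$ a positive integer.

Choose $\Phi$ in \eqref{eqn_rel} of least total degree, and discard the variables which do not appear in it. At least one
variable remains. By minimality, each of the Dirichlet series
\[
\Delta_{\nu} := \frac{\partial \Phi}{\partial X_{\nu}}(F_1, \dots, F_h) = \sum_n \delta_{\nu}(n) n^{-s}
\]
is nonzero. Let $\alpha_0$ be the least of the $\alpha_{\nu}$, and put $I = \{ \nu : \alpha_{\nu} = \alpha_0 \}$. Let
$n_0$ be the least integer such that $\delta_{\nu}(n_0) \neq 0$ for some $\nu \in I$.
\\
\\
{\itshape Expansion at a variable prime.} For an arithmetic function $c$, and integers $l \geq 0$ and $n \geq 1$, write
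$c_l(n) \in \cS$ for the function $p \mapsto c(p^l n)$. Let $y$ be an indeterminate, and define
\[
\iota \bigg( \sum_n c(n) n^{-s} \bigg) := \sum_{l \geq 0} y^l \sum_n c_l(n) n^{-s}.
\]
This is a power series in $y$ whose coefficients are formal Dirichlet series over $\cS$, and its constant term is the
series we started with. The map $\iota$ is a ring homomorphism: for $p \nmid n$ we have
\[
(c * c')(p^l n) = \sum_{l_1 + l_2 = l} \ \sum_{n_1 n_2 = n} c(p^{l_1} n_1) \, c'(p^{l_2} n_2),
\]
and the finitely many primes dividing $n$ do not affect an element of $\cS$.

Put $w_{\nu}(t) = (-t)^{j_{\nu}} e^{- \beta_{\nu} t}$, so that $F_{\nu}(s) = \sum_n a(n) w_{\nu}(\log n) n^{- \alpha_{\nu} s}$.
Recalling that $t \in \cK$ is identified with $p \mapsto \log p$, we have
\begin{equation}\label{eqn_expand}
\iota(F_{\nu}) = \sum_{l \geq 0} F_{\nu, l} \, y^{\alpha_{\nu} l}, \qquad
F_{\nu, l} := \sum_n a_l(n) \, w_{\nu}(l t + \log n) \, n^{- \alpha_{\nu} s}.
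\end{equation}

Let $\cT$ be the set of formal Dirichlet series over $\cS$ whose coefficients span a finite-dimensional $\cK$-subspace of
$\cB$. It is a ring, because the products of elements from two finite-dimensional subspaces span a finite-dimensional
subspace. We claim that
\begin{equation}\label{eqn_U}
\iota(\cU) \subseteq \cT[[y]].
\end{equation}
Indeed $\iota(n^{-s}) = n^{-s}$. If $E = \sum_n b(n) n^{-s} \in \cC$, then multiplicativity gives $b_l(n) = b(n) b_l(1)$
in $\cS$. So by the analogue of \eqref{eqn_expand}, each coefficient of a power of $y$ in
$\iota(E^{(j)}(\alpha s + \beta))$ is either zero or the product of some $b_l(1) \in \cB$ with a Dirichlet series over $\cK$.
This proves \eqref{eqn_U}.
\\
\\
{\itshape Solving for the coefficients.} We show by induction on $m$ that the $a_m(n)$ span a finite-dimensional
$\cK$-subspace of $\cB$. For $m = 0$ they are constants. Let $m \geq 1$, and assume the statement for all smaller indices.
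By \eqref{eqn_expand}, we can write $\iota(F_{\nu}) = G_{\nu} + H_{\nu}$, where
\[
G_{\nu} := \sum_{l < m} F_{\nu, l} \, y^{\alpha_{\nu} l} \in \cT[y], \qquad
H_{\nu} := \sum_{l \geq m} F_{\nu, l} \, y^{\alpha_{\nu} l}.
\]
Apply $\iota$ to \eqref{eqn_rel}, and write $\Phi^{\iota}$ for the result of applying it to the coefficients of $\Phi$.
Taylor's formula gives
\[
0 \equiv \Phi^{\iota}(G_1, \dots, G_h) + \sum_{\nu} \frac{\partial \Phi^{\iota}}{\partial X_{\nu}}(G_1, \dots, G_h) \, H_{\nu}
\pmod{y^{2 \alpha_0 m}}.
\]
The first term lies in $\cT[[y]]$ by \eqref{eqn_U}. The factor multiplying $H_{\nu}$ has constant term $\Delta_{\nu}$, and
$H_{\nu}$ is divisible by $y^{\alpha_0 m + 1}$ unless $\nu \in I$. Taking the coefficient of $y^{\alpha_0 m}$, we conclude that
\begin{equation}\label{eqn_linear}
\sum_{\nu \in I} \Delta_{\nu} F_{\nu, m} \in \cT.
\end{equation}

Let $W \subseteq \cB$ be the finite-dimensional $\cK$-space spanned by the coefficients of \eqref{eqn_linear}. By the choice of $n_0$,
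the coefficient of $(n_0 n^{\alpha_0})^{-s}$ in \eqref{eqn_linear} is
\[
\bigg( \sum_{\nu \in I} \delta_{\nu}(n_0) \, w_{\nu}(m t + \log n) \bigg) a_m(n)
\]
plus a $\cK$-linear combination of the $a_m(n')$ with $n' < n$. The pairs $(j_{\nu}, \beta_{\nu})$ for $\nu \in I$ are distinct,
so the corresponding functions $w_{\nu}$ are linearly independent over $\C$. Since $m \geq 1$, the expression in parentheses
is therefore a nonzero element of the field $\cK$. It follows by induction on $n$ that $a_m(n) \in W$ for every $n$, which
completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_mf}}
We need three results from the literature. The first two concern half-integral weight.

\begin{lemma}[Shimura]\label{lem_hecke}
Let $k = \kappa + \frac{1}{2}$ with $\kappa \geq 0$ an integer, and let $f = \sum_n a(n) q^n \in M_k(\Gamma_1(N))$. For each prime
$p \equiv 1 \pmod N$ there is a form $T(p^2) f \in M_k(\Gamma_1(N))$ whose $n$th coefficient, for $p \nmid n$, is
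\[
a(p^2 n) + \leg{n}{p} p^{\kappa - 1} a(n).
\]
\end{lemma}

This is \cite[Theorem 1.7]{S}, applied to each nebentypus component of $f$. The characters appearing in the general formula
are equal to $1$ at $p$, since $p \equiv 1 \pmod N$ and $4 \mid N$.

\begin{theorem}[Vign\'eras {\cite[Th\'eor\`eme 3]{Vi}}; see also \cite{B}]\label{thm_vig}
Let $k \notin \Z$, and suppose that the coefficients of a nonzero $f \in M_k(\Gamma_1(N))$ are supported on finitely many of
the sets $\{ u n^2 : n \geq 0 \}$. Then $k \in \{ \frac{1}{2}, \frac{3}{2} \}$, and $f$ is a linear combination of unary theta series.
\end{theorem}

For the third, define the {\itshape mean} of a bounded function $v$ on the primes to be the limit of
$\sum_p v(p) p^{-\sigma} / \sum_p p^{-\sigma}$ as $\sigma \to 1^+$. A bounded function which tends to zero outside a set of
density zero has mean zero.

\begin{lemma}\label{lem_means}
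Let $g$ be a normalized cuspidal newform of integral weight $k \geq 1$, with $p$th coefficient $\xi(p) p^{(k - 1)/2}$. Then
$|\xi(p)| \leq 2$. Moreover, for every Dirichlet character $\chi$ and real number $\tau$:
\begin{enumerate}[\upshape (i)]
\item $\chi(p) p^{i \tau}$ has mean $1$ if $\tau = 0$ and $\chi$ is principal, and mean $0$ otherwise;
\item $\xi(p) \chi(p) p^{i \tau}$ has mean $0$;
\item $|\xi(p)|^2 \chi(p) p^{i \tau}$ has mean $1$ if $\tau = 0$ and $g$ is equivalent to its twist by $\chi$, and mean $0$ otherwise.
\end{enumerate}
\end{lemma}

The bound is due to Deligne \cite{D}, and to Deligne and Serre \cite{DS} in weight one. Given the bound, each mean is the order of
the pole at $s = 1 - i \tau$ of a Dirichlet, Hecke, or Rankin--Selberg $L$-function. These functions have no zeros on the line
$\mathrm{Re}(s) = 1$, and their poles there are as stated \cite{JS1, JS2, Sh}.

\begin{proof}[Proof of Theorem \ref{thm_mf}]
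Write $f = \sum_n a(n) q^n$, and keep the notation $a_m(n) \in \cS$ of the previous section.

We begin with (a). The first assertion is clear. For the second, suppose that $L(s, f)$ is not totally transcendental over
$\cE$. By Theorem \ref{thm_rank}, the $a_2(n)$ span a finite-dimensional $\cK$-space.

Let $\varepsilon \in \cS$ be the indicator function of the primes $p \equiv 1 \pmod N$, and let $\psi_n \in \cS$ be the
function $p \mapsto \varepsilon(p) \big( \frac{n}{p} \big)$. Choose a basis $f_i = \sum_n a^{(i)}(n) q^n$ of
$M_k(\Gamma_1(N))$. Write $T(p^2) f = \sum_i c_i(p) f_i$ for $p \equiv 1 \pmod N$, and put $c_i(p) = 0$ for other $p$.
Lemma \ref{lem_hecke} gives the identity
\[
e^{(\kappa - 1) t} \, a(n) \, \psi_n = \sum_i a^{(i)}(n) \, c_i - \varepsilon \, a_2(n)
\]
in $\cS$, for every $n \geq 1$. Hence the $\psi_n$ with $a(n) \neq 0$ span a $\cK$-space of some finite dimension $r$.

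Suppose that the support of $a(n)$ meets infinitely many square classes. Then we can choose $n_0, \dots, n_r$ in this support
so that, for $i \neq j$, some prime not dividing $N$ divides $n_i n_j$ to an odd power. Put $N' = 4 N n_0 \cdots n_r$, and let
$G$ be the group of classes in $(\Z/N'\Z)^{\times}$ which are $1$ modulo $N$. The Kronecker symbols
$\chi_i = \big( \frac{4 n_i}{\cdot} \big)$ are characters modulo $N'$. For $i \neq j$ the conductor of $\chi_i \chi_j$ does not
divide $N$, so the $\chi_i$ restrict to distinct characters of $G$.

The $r + 1$ elements $\psi_{n_i}$ are linearly dependent over $\cK$. Clearing denominators, we obtain exponential polynomials
$A_i$, not all zero, with
\[
\sum_{i = 0}^r A_i(\log p) \chi_i(p) = 0
\]
for almost all $p \equiv 1 \pmod N$. By Dirichlet's theorem each class $x \in G$ contains a set of primes of positive density,
and so the exponential polynomial $\sum_i A_i(t) \chi_i(x)$ vanishes identically. Distinct characters of $G$ are linearly
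independent, so every $A_i$ is zero, a contradiction. The support of $a(n)$ therefore meets only finitely many square classes,
and Theorem \ref{thm_vig} finishes the proof of (a).
\\
\\
{\itshape Integral weight.} The space $M_k(\Gamma_1(N))$ has a basis $f_i$ of eigenforms for the Hecke operators $T_p$ with
$p \nmid N$, consisting of Eisenstein series and of forms $g(uz)$ with $g$ a cuspidal newform \cite[Chapters 4 and 5]{DiSh}. The
$L$-series of the Eisenstein series are linear combinations of functions $u^{-s} L(s, \chi) L(s - k + 1, \chi')$, which lie in
$\cL$. That of $g(uz)$ is $u^{-s} L(s, g)$, which lies in $\cE$. This proves the first two assertions of (b).

Now suppose that $f$ is not in the Eisenstein subspace, and that $L(s, f)$ is not totally transcendental over $\cL$. Write
$f = \sum_i c_i f_i$, where $f_i = \sum_n a^{(i)}(n) q^n$ and $T_p f_i = \mu_i(p) f_i$. For $p \nmid nN$ we have
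\[
a(pn) = \sum_i c_i \, \mu_i(p) \, a^{(i)}(n).
\]
The sequences $(a^{(i)}(n))_{n \geq 1}$ are linearly independent, so each $c_i \mu_i \in \cS$ is a linear combination of
finitely many $a_1(n)$. Choose $i$ with $c_i \neq 0$ and $f_i = g(uz)$ cuspidal, and let $\xi(p)$ be as in Lemma \ref{lem_means}.
By Theorem \ref{thm_rank}, $\xi$ lies in the $\cK$-algebra generated by finitely many Dirichlet characters. If $N'$ is a
common modulus for these, then there are exponential polynomials $A$ and $B \neq 0$ such that
\begin{equation}\label{eqn_AB}
\xi(p) B(\log p) = A(\log p) \quad \text{for almost all } p \equiv 1 \pmod{N'}.
\end{equation}

As $t \to + \infty$ we have $B(t) = t^j e^{ct} (B_0(t) + o(1))$ for some $j \geq 0$, some real $c$, and some nonzero
trigonometric polynomial $B_0(t) = \sum_{\tau} b_{\tau} e^{i \tau t}$. Let $\varepsilon'$ be the indicator function of
$p \equiv 1 \pmod{N'}$. Expanding it in characters, we see from Lemma \ref{lem_means}(iii) that
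$\varepsilon'(p) |\xi(p) B_0(\log p)|^2$ has positive mean. In particular $A \neq 0$. Define $A_0$ from $A$ in the same way.
By (i), $\varepsilon'(p) |A_0(\log p)|^2$ also has positive mean.

Equation \eqref{eqn_AB} now reads
\[
\xi(p) B_0(\log p) + o(1) = (\log p)^{j'} p^{c'} \big( A_0(\log p) + o(1) \big),
\]
with $j' \in \Z$ and $c' \in \R$. Both $\xi(p) B_0(\log p)$ and $A_0(\log p)$ are bounded, and neither tends to zero along the
primes in \eqref{eqn_AB}. So the factor $(\log p)^{j'} p^{c'}$ tends neither to $0$ nor to $\infty$, which forces
$j' = c' = 0$. It follows that
\[
\varepsilon'(p) \, \xi(p) B_0(\log p) \overline{A_0(\log p)}
\]
has the same positive mean as $\varepsilon'(p) |A_0(\log p)|^2$. But its mean is zero by (ii). This contradiction proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\theta(z) = \sum_{n \in \Z} q^{n^2}$. Then $M_d(s) = L(s, f)$ for the form
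\[
f(z) = \theta\big(z + \tfrac{1}{2}\big)^d = \big(2 \theta(4z) - \theta(z)\big)^d = \sum_{n \geq 0} (-1)^n r_d(n) q^n,
\]
which lies in $M_{d/2}(\Gamma_1(16))$. For $d \in \{1, 2, 4, 6, 8\}$ we have the formulas \eqref{eqn_known}.

If $d \geq 3$ is odd, then $r_d(\ell) > 0$ for every prime $\ell \equiv 1 \pmod 4$. So $f$ is not a linear combination of
unary theta series, and Theorem \ref{thm_mf}(a) applies.

If $d > 8$ is even, then $\theta^d$ is not in the Eisenstein subspace, by Rankin's theorem \cite{R} (see also \cite{Va}).
Rational translations preserve the span of the Eisenstein series of all levels, so the same is true of $f$, and
Theorem \ref{thm_mf}(b) applies.
\end{proof}

\subsection{Other lattice sums}\label{sec_other}
We conclude by answering the same question for the other standard families of lattice sums.
\\
\\
{\itshape Periodic charges.} Let $Q$ be a positive definite, integer-valued quadratic form on $\Z^d$, with $d \geq 2$. Let
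$\phi : \Z^d \to \C$ be periodic modulo some integer, and let $P$ be a homogeneous polynomial which is harmonic with respect to $Q$. Put
\[
S(s) := \sum_{m \neq 0} \frac{\phi(m) P(m)}{Q(m)^s}, \qquad \Theta(z) := \sum_m \phi(m) P(m) q^{Q(m)}.
\]
Up to a factor $\lambda^{-s}$, the sums $S(s)$ include all Epstein zeta functions with rational Gram matrix, rational shift and
rational phases. The series $\Theta$ is a modular form of weight $k = \frac{d}{2} + \deg P$ on some $\Gamma_1(N)$
\cite[\S 2]{S}, and $S(s) = L(s, \Theta)$. Theorem \ref{thm_mf} therefore gives the following.
\begin{enumerate}[(i)]
\item For even $d$, the sum $S(s)$ has a closed form if and only if $\Theta$ is in the Eisenstein subspace.
\item For odd $d$ and $k > \frac{3}{2}$, it is either identically zero or totally transcendental over $\cE$.
\item For $d = 3$ and $P = 1$, it is either a linear combination of functions $u^{-s} L(2s - 1, \psi)$ with $\psi$ odd, as in
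\eqref{eqn_fg}, or totally transcendental over $\cE$.
\end{enumerate}
Unary theta series of weight $\frac{3}{2}$ have no constant term, so the first alternative in (iii) requires $\phi(0) = 0$. Thus
a three-dimensional sum centered at a charged site never has a closed form. This covers the Madelung sums of caesium chloride,
zincblende and fluorite, as well as the Epstein zeta functions of the three cubic lattices.
\\
\\
{\itshape Irrational lattices.} For unweighted sums, we can drop the assumption of rationality.

\begin{theorem}\label{thm_epstein}
Let $Q$ be a positive definite real quadratic form in $d \geq 2$ variables. Then $\zeta_Q(s) = \sum_{m \neq 0} Q(m)^{-s}$ is
algebraic over $\cE$ if and only if $d$ is even and $Q$ is proportional to an integral form.
\end{theorem}

\begin{proof}
Rescaling $Q$ multiplies $\zeta_Q$ by an element of $\cE$. For integral $Q$ the result follows from Theorem \ref{thm_mf}, since
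the theta series has weight at least $1$ and constant term $1$. So assume that $Q$ is not proportional to an integral form, and that $\zeta_Q$ is
algebraic over $\cE$.

By Lemma \ref{lem_gamma}, we have $\Phi(\zeta_Q) = 0$ for a nonzero polynomial $\Phi$ over the ring generated by finitely many
functions $\lambda_i^{-s}$ and $E^{(j)}(\alpha s + \beta)$. Take $\Phi$ of least degree. Let $V \subseteq \R$ be the $\Q$-span of the
$\log \lambda_i$ and the logarithms of the primes. For any $\Q$-linear map $\omega : \R \to \Q$ vanishing on $V$, the rule
$\partial(\lambda^{-s}) = \omega(\log \lambda) \lambda^{-s}$ defines a derivation of the integral domain of formal general Dirichlet
series, and it kills the coefficients of $\Phi$. Hence $\Phi'(\zeta_Q) \, \partial \zeta_Q = 0$, and so $\partial \zeta_Q = 0$.
As $\omega$ was arbitrary, $\log Q(m) \in V$ for all $m \neq 0$.

We may assume from the outset that $Q(e_1) = 1$, where $e_1$ is the first basis vector. Choose $v \in \Z^d$ with $Q(v)$ irrational. Then
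$g(x) := Q(x e_1 + v)$ is a monic quadratic polynomial with distinct nonreal roots and an irrational coefficient. Choose an
automorphism $\sigma$ of $\C$ with $g^{\sigma} \neq g$, and a root $\rho$ of $g$ with $g^{\sigma}(\rho) \neq 0$. For each
$x \in \Z$ we have $\log g(x) \in V$, so $g(x)^e$ is a rational multiple of $\gamma$ for some $e \geq 1$ and some $\gamma$ in the
group generated by the $\lambda_i$. Therefore
\begin{equation}\label{eqn_unit}
g^{\sigma}(x)^e = g(x)^e \, \sigma(\gamma)/\gamma.
\end{equation}

Let $A \subseteq \C$ be the ring generated by the coefficients of $g$ and $g^{\sigma}$, the numbers $\lambda_i^{\pm 1}$ and
$\sigma(\lambda_i)^{\pm 1}$, and $\rho$ and $1/g^{\sigma}(\rho)$. By the Nullstellensatz $A$ maps to a number field, and
reducing modulo a suitable prime of degree one gives a homomorphism $A \to \F_{\ell}$. Choose $x \in \Z$ with the same image
as $\rho$. Then $g(x)$ maps to zero and $g^{\sigma}(x)$ does not, which contradicts \eqref{eqn_unit}.
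\end{proof}

\end{document}
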